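\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\per}{\operatorname{per}}

\title{The Planar Zaporozhets--Tarasov Inequality\\ for Convex Functions and Fractional Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,X_2$ be independent uniform points of a planar convex body, and let $B_1,B_2$ be independent uniform points of its boundary. We prove that $\E\chi(|X_1-X_2|)\le\E\chi(|B_1-B_2|)$ for every nondecreasing convex function $\chi$, with no assumption on the body. We also prove that $\E|X_1-X_2|^r<\E|B_1-B_2|^r$ for all $r\ge r_0=(\sqrt{17}-3)/2=0.561\ldots$. In particular, the moment version of the Zaporozhets--Tarasov conjecture is true in the plane. Both results follow from a comparison of projections onto an arbitrary line, and for that comparison the exponent $r_0$ is best possible.
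\end{abstract}

\section{Introduction}

Given a convex body $K\subset\R^d$, let $X_1,X_2$ be independent and uniform in $K$, and let $B_1,B_2$ be independent and uniform on $\partial K$ with respect to surface measure. Consider the inequality
\begin{equation}\label{eq:ZT}
\E|X_1-X_2|^r\le\E|B_1-B_2|^r .
\end{equation}
Zaporozhets and Tarasov conjectured it for $r=1$ in 2019. The version for all $r\ge1$ is Conjecture~2 in Lotnikov's thesis \cite{LotThesis}. For $d\ge3$ there are counterexamples, found by Shen \cite{Shen} for $r=1$ and by Lotnikov \cite{LotThesis} for each $r\ge1$. From now on $d=2$.

Lotnikov \cite{Lot,LotThesis} obtained \eqref{eq:ZT} for all $r\ge1$ when $K$ is centrally symmetric, and for general $K$ when $r$ exceeds a threshold depending on $K$. Tokmachev \cite{Tok} replaced symmetry by the condition $\E X_1=\E B_1$. He compares $X_1$ with $B_1$ in the convex order, which is possible only if the centroids agree. For arbitrary $K$ the case $r=1$ was settled independently by Shen \cite{Shen} and Kukushkin \cite{Kuk}, and \cite{Shen} also covers $r=2$. Another proof for $r=1$ comes from the sharp bounds
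$$
\E|X_1-X_2|<\tfrac16\per K<\E|B_1-B_2|,
$$
due to Bonnet, Gusakova, Th\"ale and Zaporozhets \cite{BGTZ} and to Shen \cite{ShenPer}, respectively. As far as we know, $1$ and $2$ are the only exponents for which \eqref{eq:ZT} has been established for all planar bodies.

We prove \eqref{eq:ZT}, with strict inequality, for every planar body and every
$$
r\ge r_0:=\frac{\sqrt{17}-3}{2}=0.561\ldots,
$$
see Corollary~\ref{cor:moments}. The power may also be replaced by any nondecreasing convex function, see Corollary~\ref{cor:convex}. For the latter purpose we work with a class wider than that of convex functions.

\begin{defi}
A continuous function $f\colon[0,\infty)\to[0,\infty)$ is \emph{star-shaped} if $f(x)/x$ is nondecreasing on $(0,\infty)$.
\end{defi}

Both corollaries are deduced from the following directional statement. Its cases $f(x)=x$ and $f(x)=x^2$ are the results of \cite{Shen}.

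\begin{thm}\label{thm:main}
Let $K\subset\R^2$ be a convex body, let $u$ be a unit vector, and let $w(u)$ be the width of $K$ in the direction $u$. Suppose that $f$ is star-shaped, or that $f(x)=x^r$ with $r\ge r_0$. Then
\begin{equation}\label{eq:main}
\E f(|\langle X_1-X_2,u\rangle|)\le\E f(|\langle B_1-B_2,u\rangle|).
\end{equation}
If $f(w(u))>0$ and $\partial K$ contains no segment orthogonal to $u$, the inequality is strict.
\end{thm}

For each $0<r<r_0$ the inequality \eqref{eq:main} with $f(x)=x^r$ fails for some rectangle, see Proposition~\ref{prop:sharp}.

\medskip
\noindent\textbf{Plan.}
Following \cite{Shen,Kuk}, we describe the projections of area and of arclength by a pair of monotone densities. The projected area density $p$ is concave. The new step is to restrict the pair to the superlevel sets of $p$ and to follow the difference of the two sides of \eqref{eq:main} as the level rises, in the spirit of Crofton's method of varying the domain. The difference tends to zero at the top level. In its derivative one of the two interior points is replaced by a uniform point of an interval. After this replacement only the symmetric part of $p$ matters, which is how we avoid any assumption on the centroids. Proposition~\ref{prop:key} estimates the derivative, and integration completes the one-dimensional argument. We return to convex bodies in Section~\ref{sec:proof}.

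\section{The comparison theorem for monotone pairs}

A \emph{monotone pair} consists of a nonincreasing probability density $\varphi$ and a nondecreasing probability density $\psi$ on $[0,1]$, not both uniform, with $\varphi+\psi>0$ on $(0,1)$. Denote their distribution functions by $\Phi,\Psi$ and set
$$
H=\Phi-\Psi,\qquad A=\int_0^1H,\qquad p=\frac HA,\qquad q=\frac{\varphi+\psi}2 .
$$
The function $H$ is concave and vanishes at $0$ and $1$, and $0<A<1$. For measures or densities $\mu,\mu'$ write
$$
[\mu,\mu']=\iint f(|x-y|)\,\mu(dx)\,\mu'(dy).
$$
We call $f$ \emph{basic} if it is one of the functions
$$
f_t(x)=x\one_{\{x>t\}}\quad(0\le t<1),\qquad\qquad x^r\quad(r_0\le r<1).
$$

\begin{thm}\label{thm:pair}
For every monotone pair and every basic $f$ we have $[p,p]<[q,q]$.
\end{thm}

Throughout this section $f$ is basic, $\lambda$ is the uniform distribution on $[0,1]$, and $U,U'\sim\lambda$ are independent of each other and of all other variables. Put
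$$
F(x)=\int_0^xf,\qquad k(x)=[\delta_x,\lambda]=F(x)+F(1-x),\qquad
\Gamma(x)=\frac{f(x)+f(1-x)}2-k(x),
$$
$$
\omega(\tau)=\E f(\tau|U-U'|)=\frac2{\tau^2}\int_0^\tau F,\qquad
c=\int_0^1\Gamma=F(1)-\omega(1)>0 .
$$
Both $k$ and $\Gamma$ are symmetric about $1/2$, and $k$ is convex and nonconstant.

As in \cite{Shen,Kuk}, we use Khintchine's representation \cite{Khi}; see \cite[Section~2]{Shen} for a proof. It provides random variables $T_0,T_1\in(0,1]$ such that $T_0U$ has density $\varphi$ and $1-T_1U$ has density $\psi$. In particular, $\varphi(0+)=\E T_0^{-1}$ and $\psi(1-)=\E T_1^{-1}$. Let the law of $T$ be the average of the laws of $T_0$ and $T_1$, and put $R_j=1-T_j$ and $R=1-T$. Then
$$
A=\E R,\qquad \int_0^1vq=\E v(TU)\quad\text{whenever } v(x)=v(1-x).
$$
Values of $T$ and $R$ are denoted by $\tau$ and $\rho=1-\tau$.

We begin with symmetric test functions. The inequality $\int vp\le\int vq$ below is Lotnikov's comparison for centrally symmetric bodies \cite{Lot,LotThesis}, written in terms of densities, and the monotonicity of $P/Q$ is his idea. The identity \eqref{eq:V} is a variant of the moment computations in \cite{Shen,Kuk}.

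\begin{lem}\label{lem:sym}
If $v$ is continuous, convex and symmetric about $1/2$ on $[0,1]$, then
$$
\int vp\le\int v,\qquad \int vp\le\int vq,
$$
and the second inequality is strict unless $v$ is constant. Furthermore,
\begin{equation}\label{eq:V}
V:=\int_0^1(x-\tfrac12)^2(q-p)\,dx=\frac{A^2}6+\frac{\E[T(R-A)^2]}{6A}.
\end{equation}
\end{lem}

\begin{proof}
Replacing $\varphi(x)$ by $(\varphi(x)+\psi(1-x))/2$, and $\psi$ by the reflection of this function, symmetrizes both $p$ and $q$. So in proving the two inequalities we may assume that $p$ and $q$ are symmetric. Let $P,Q$ be their distribution functions. On $(0,1/2)$ the function $H$ is nondecreasing, whence $P(x)\le x$ and $\varphi\ge q\ge\psi$ there. For $x<1/2$ it follows that
$$
H(x)Q(x)=\frac{\Phi(x)^2-\Psi(x)^2}2=\int_0^x(\Phi\varphi-\Psi\psi)\ge q(x)\int_0^xH .
$$
Thus $P/Q$ is nondecreasing on $(0,1/2]$. It equals $1$ at $1/2$, so $P\le Q$ on this interval. For $0<x<A/2$ we even have $P(x)\le xH(x)/A<H(x)/2\le Q(x)$. Both inequalities, and the strictness, now follow by integrating by parts on $[0,1/2]$, where $v'\le0$.

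For \eqref{eq:V}, use
$$
\E(\tau U-\tfrac12)^2=\tfrac1{12}-\tfrac16\rho+\tfrac13\rho^2,\qquad
\E(\tfrac12-\tau U)^3=\tfrac18\rho(1-2\tau\rho).
$$
Since $H'=\varphi-\psi$, we have $\int(x-\frac12)^2H=\frac23\E(\frac12-TU)^3=\frac1{12}A-\frac16\E[TR^2]$. Hence $6V=-A+2\E R^2+\E[TR^2]/A$. This is \eqref{eq:V}, because $\E T=1-A$ and $\E[TR]=A-\E R^2$.
\end{proof}

The next two lemmas bound the mixed term and the diagonal terms of $[q,q]$.

\begin{lem}\label{lem:cross}
We have $[\varphi-\lambda,\psi-\lambda]\ge0$.
\end{lem}

\begin{proof}
Since $f$ is nondecreasing, it agrees almost everywhere on $[0,1]$ with a constant minus a positive mixture of the functions $\one_{[0,t]}$, $0<t<1$. Let $\alpha(x)=\Phi(x)-x$ on $[0,1]$ and $\alpha=0$ elsewhere; on $[0,1]$ this function is concave and nonnegative. It suffices to show that
$$
\int_0^1\xi\,(\psi-1)\le0,\qquad\text{where }\ \xi(y)=\alpha(y+t)-\alpha(y-t).
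$$
Put $\bar\xi=\int_0^1\xi$. We claim that there is $y_0\in[0,1]$ with $\xi\ge\bar\xi$ on $[0,y_0)$ and $\xi\le\bar\xi$ on $(y_0,1]$. Then $\int_y^1(\xi-\bar\xi)\le0$ for all $y$, and the monotonicity of $\psi$ gives $\int\xi(\psi-1)=\int(\xi-\bar\xi)\psi\le0$.

Reflecting $\alpha$ about $1/2$ turns $\xi(y)$ into $-\xi(1-y)$, so for the claim we may assume $\bar\xi\ge0$. Let $m=\min(t,1-t)$. By concavity $\alpha\le\alpha(t)/t$ on $[t,1]$, and therefore
$$
\bar\xi=\int_{1-m}^1\alpha-\int_0^m\alpha\le\frac mt\,\alpha(t)\le\xi(0).
$$
The continuous function $\xi$ is concave on $[0,m]$, nonincreasing on $[m,1-m]$, and nonpositive on $[1-m,1]$. The claim follows.
\end{proof}

\begin{lem}\label{lem:diag}
Let $\mathcal E=\frac14([\varphi,\varphi]+[\psi,\psi])-\frac12\omega(1)$.

\textup{(a)} If $\omega$ is convex on $[0,1]$, then $\mathcal E\ge\frac12(\omega(1-A)-\omega(1))$.

\textup{(b)} Suppose that $\beta\ge0$ and that, for all $\tau\in(0,1]$,
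\begin{align}
\omega(1)-2c\rho-\omega(\tau)&\le\beta\rho^2,\label{eq:b1}\\
\omega(1)-c-c\rho-\omega(\tau)+\tfrac12\tau\omega'(\tau)&\le\beta\rho.\label{eq:b2}
\end{align}
Then $\mathcal E\ge-cA-\frac12\beta A\min(2A,1)$.
\end{lem}

\begin{proof}
Let $\Omega(\tau,\tau')=\E f(|\tau U-\tau'U'|)$. The numbers $[\varphi,\varphi]$ and $[\psi,\psi]$ are the averages of $\Omega$ over two independent copies of $T_0$ and of $T_1$, respectively. Fix $0<\tau'\le\tau$.

(a) Put $m=(\tau+\tau')/2$ and $d=(\tau-\tau')/2$. Then $\tau U-\tau'U'=d+N$, where $N$ has a symmetric trapezoidal density. Hence $\PP(|d+N|>y)\ge\PP(|N|>y)$. For $d\le y\le m$,
$$
\PP(|N|>y)=\frac{(m-y)^2}{\tau\tau'}\ge\Bigl(1-\frac ym\Bigr)^2=\PP(m|U-U'|>y).
$$
On $[0,d]$ the first probability is affine and the last is convex, so the inequality between them holds there too. (This is a special case of Proschan's theorem \cite{Pro}.) Thus $\Omega(\tau,\tau')\ge\omega(m)$, and Jensen's inequality gives (a).

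(b) The function $y\mapsto\E f(|y-\tau U|)=(F(y)+F(\tau-y))/\tau$ is convex on $[0,\tau]$. Hence $\Omega(\tau,\cdot)$ is convex on $[0,\tau]$. Its left derivative at $\tau$ is $F(\tau)/\tau^2-\omega(\tau)/\tau=\omega'(\tau)/2$. With $\rho'=1-\tau'$ we obtain
$$
\Omega(\tau,\tau')\ge\omega(\tau)-\tfrac12\omega'(\tau)(\tau-\tau')
\ge\omega(1)-c(\rho+\rho')-\beta\rho\rho'.
$$
Here the second inequality is affine in $\tau'$, and at $\tau'=\tau$ and $\tau'=0$ it is \eqref{eq:b1} and \eqref{eq:b2}. Averaging gives $\mathcal E\ge-cA-\frac14\beta\sum_j(\E R_j)^2$. Finally, $\E R_j\le\min(2A,1)$ and $\sum_j\E R_j=2A$.
\end{proof}

We now introduce the quantities which appear when the pair is restricted to a superlevel set of $H$. For a bounded monotone pair put
$$
g_0=[q,\delta_0],\quad g_1=[q,\delta_1],\quad
\varepsilon_0=\frac{A\,\psi(0+)}{\varphi(0+)-\psi(0+)},\quad
\varepsilon_1=\frac{A\,\varphi(1-)}{\psi(1-)-\varphi(1-)},
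$$
$$
\mathcal S=(1-A)[q,q]+A\,\frac{g_0+g_1}2-[p,\lambda],\qquad
\mathcal C=\sum_{j=0}^1\varepsilon_j\bigl(\omega(1)-g_j\bigr)_+ .
$$

\begin{prop}\label{prop:key}
For every bounded monotone pair and every basic $f$ we have $\mathcal S>\mathcal C$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:cross} says that $[\varphi,\psi]\ge2[q,\lambda]-\omega(1)$, that is, $[q,q]\ge[q,\lambda]+\mathcal E$. Consequently,
\begin{equation}\label{eq:S}
\mathcal S\ge(1-A)\mathcal E+A\,\E\Gamma(TU)+\int k(q-p).
\end{equation}
Next, $\psi(0+)\le1$ and $\varphi(1-)\le1$, and also $f(1-T_jU)\ge f(1-U)$. These facts give
\begin{equation}\label{eq:C}
\varepsilon_j\,\E\frac{R_j}{T_j}\le A,\qquad g_j\ge\frac{\E f(T_jU)+F(1)}2 .
\end{equation}
For $f=f_t$, direct integration shows that $\omega=0$ on $[0,t]$ and that
$$
\omega(\tau)=\frac\tau3-\frac{t^2}\tau+\frac{2t^3}{3\tau^2}\quad(\tau\ge t),\qquad
\omega(1)=\frac{(1-t)^2(1+2t)}3,\qquad F(1)=\frac{1-t^2}2,
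$$
$$
c=\frac{(1-t)(1+t+4t^2)}6,\qquad
\Gamma(x)=\frac{x(1-x)+t^2}2\bigl(\one_{\{x>t\}}+\one_{\{x<1-t\}}\bigr).
$$
Hence, for $\tau\ge t$ and $y=t/\tau$,
\begin{align}
\omega(1)-2c\rho-\omega(\tau)&=\frac{t\rho^2}3\bigl((3-4t)y-2y^2\bigr),\label{eq:e1}\\
\omega(1)-c-c\rho-\omega(\tau)+\tfrac12\tau\omega'(\tau)
&=t\rho\Bigl(\frac{9-8t}6\,y-\frac43y^2-\frac t2+\frac{2t^2}3\Bigr).\label{eq:e2}
\end{align}

\medskip
\noindent\emph{Case 1: $f=f_t$ with $0\le t\le1/2$.}
Maximizing over $y\in\R$, we bound \eqref{eq:e1} and \eqref{eq:e2} by
$$
\frac{t(3-4t)^2}{24}\,\rho^2\le\frac{\rho^2}{24}
\qquad\text{and}\qquad
\frac{3-t-(1-4t)^2(3-4t)}{64}\,\rho\le\frac{3\rho}{64}.
$$
So \eqref{eq:b1} and \eqref{eq:b2} hold with $\beta=3/64$ for $\tau\ge t$. For $\tau<t$ they follow from the case $\tau=t$, since $\omega=\omega'=0$ on $(0,t]$. Thus $\mathcal E\ge-cA-\frac3{64}A^2$.

We also have $\E\Gamma(\tau U)\ge c\tau$. For $\tau\le1/2$ this holds because $\Gamma(x)\ge x/2$ on $(0,1/2)$ and $c\le5/24$. For $\tau\ge1/2$ even $\E\Gamma(\tau U)\ge c$, because $\Gamma$ is symmetric and is nondecreasing on $(0,1/2)$. Finally, $k-\frac12(x-\frac12)^2$ is convex, so Lemma~\ref{lem:sym} gives $\int k(q-p)\ge V/2\ge A^2/12$. By \eqref{eq:S},
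$$
\mathcal S\ge A^2\Bigl(\frac1{12}-\frac3{64}(1-A)\Bigr)>0.
$$

To estimate $\mathcal C$, put $m_j=\E T_j$. Since $\E f(\tau U)=(\tau^2-t^2)_+/(2\tau)\ge(\tau-t)/2$, we get from \eqref{eq:C}
$$
\omega(1)-g_j\le\Bigl(\frac1{12}+\frac t4-\frac{3t^2}4+\frac{2t^3}3\Bigr)-\frac{m_j}4\le\frac{4-9m_j}{36}.
$$
Indeed, the maximum of the bracket on $[0,1/2]$ is $7/64<1/9$, attained at $t=1/4$. Suppose that $\omega(1)>g_j$. Then $m_j<1/2$, so $A>1/4$. By \eqref{eq:C} and Jensen's inequality, $\varepsilon_j\le Am_j/(1-m_j)$. By the AM--GM inequality, $5m_j(4-9m_j)\le4(1-m_j)^2$. Therefore $\varepsilon_j(\omega(1)-g_j)\le A(1-m_j)/45$. So either $\mathcal C=0$, or $A>1/4$ and $\mathcal C\le2A^2/45$. In the latter case
$$
\mathcal S-\mathcal C\ge A^2\Bigl(\frac1{12}-\frac9{256}-\frac2{45}\Bigr)>0.
$$

\medskip
\noindent\emph{Case 2: $f=f_t$ with $1/2<t<1$.}
Here $g_j\ge(1-t^2)/4\ge\omega(1)$, the last inequality being equivalent to $8t^2\ge1+t$. Thus $\mathcal C=0$. The function $\omega$ is $C^1$, and $\omega''(\tau)=2t^2(2t-\tau)/\tau^4\ge0$ on $(t,1]$, so Lemma~\ref{lem:diag}(a) applies. Moreover, $\int k(q-p)>0$ by Lemma~\ref{lem:sym}. In view of \eqref{eq:S} it remains to prove
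\begin{equation}\label{eq:goal}
\E\Gamma(TU)\ge\gamma:=\frac{(1-A)(\omega(1)-\omega(1-A))}{2A}.
\end{equation}

Let $L$ be a nondecreasing affine function with
\begin{equation}\label{eq:L}
L(0)\le0,\qquad L(t)\le\frac c{2t},\qquad L(1)\le c.
\end{equation}
We claim that $\int_0^\tau\Gamma\ge\tau L(\tau)$ on $[0,1]$. Note that $\int_0^t\Gamma=c/2$. On $(0,t]$ the ratio $\Gamma(x)/x$ is nonincreasing, so $\int_0^\tau\Gamma\ge c\tau^2/(2t^2)\ge\tau L(\tau)$ there. On $[t,1]$ the integral is concave in $\tau$, while $\tau L(\tau)$ is convex, and the inequality holds at both ends. This proves the claim, and hence $\E\Gamma(TU)\ge L(1-A)$. We now choose $L$ so that $L(1-A)\ge\gamma$.

If $A\le1-t$, take $L(\tau)=c\tau-(1-\tau)t^2(t-\frac12)$. It satisfies \eqref{eq:L}, since
$$
\frac c{2t}-L(t)=\frac{(1-t)^2(1+2t+4t^2-4t^3)}{12t}\ge0 .
$$
By \eqref{eq:e1} with $y=t/(1-A)\ge t$,
$$
\gamma=c(1-A)+\frac{At^2}6(3-4t-2y)\le L(1-A).
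$$
If $A>1-t$, take $L(\tau)=\tau\,\omega(1)/(2(1-t))$. The last two conditions in \eqref{eq:L} become $4t^3\le1+t+2t^2$ and $t\le4t^2$, which are true, and $\gamma=(1-A)\omega(1)/(2A)\le L(1-A)$. This proves \eqref{eq:goal}.

\medskip
\noindent\emph{Case 3: $f(x)=x^r$ with $r_0\le r<1$.}
Now
$$
\omega(\tau)=\omega(1)\tau^r,\qquad c=\frac r2\,\omega(1),\qquad
\omega(1)=\frac2{(r+1)(r+2)}\le\frac12 .
$$
The last inequality is exactly the condition $r\ge r_0$. Apart from it we use only that $r>5/9$.

In the binomial series of $(1-\rho)^r$ the coefficients of $\rho^2,\rho^3,\dots$ are negative and sum to $r-1$. Therefore
\begin{equation}\label{eq:binom}
\tau^r\ge1-r\rho-(1-r)\rho^2\ge\frac{2-r}2\,(1-\rho^2).
\end{equation}
With $\beta=(1-r)\omega(1)$, the first of these inequalities is \eqref{eq:b1}, and \eqref{eq:b2} reduces to $\tau^r\ge\tau$. So Lemma~\ref{lem:diag}(b) applies.

Since $k''\ge r2^{2-r}\ge\frac59\,2^{13/9}>\frac32$, the function $k_1=k-\frac34(x-\frac12)^2$ is convex. By Lemma~\ref{lem:sym},
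$$
\int k_1(q-p)\ge A\int k_1(q-p)\ge A\int k_1(q-1).
$$
Thus the last two terms of \eqref{eq:S} sum to at least $\frac34V+A\,\E\Gamma_1(TU)$, where
$$
\Gamma_1(x)=\Gamma(x)+k_1(x)-\int k_1=\frac{x^r}2+\frac{(1-x)^r}2-\frac34\Bigl(x-\frac12\Bigr)^2+\frac1{16}-\omega(1).
$$
The function $\tau\mapsto\E\Gamma_1(\tau U)$ equals $\frac38-\omega(1)\ge-\frac18$ at $0$ and equals $c$ at $1$. Compare it with its chord term by term; the contribution of $(1-x)^r$ is concave. This gives
$$
\E\Gamma_1(\tau U)\ge c\tau-\frac\rho8+\frac{\tau^r-\tau}{2(1+r)}+\frac{\tau\rho}4 .
$$
Put $\eta=4(1-r)/(1+r)\in(0,8/7)$, and note that $\tau^r-\tau\ge(1-r)\tau\log(1/\tau)$. Insert these estimates and \eqref{eq:V} into \eqref{eq:S}, writing $1-A=\E T$. The terms $\pm cA(1-A)$ and $\pm A^2/8$ cancel, and we are left with
\begin{equation}\label{eq:S3}
\mathcal S\ge\frac A8\,\E\Bigl[T\Bigl(\Bigl(\frac RA-1\Bigr)^2+2R+\eta\log\frac1T-4\beta\min(2A,1)\Bigr)\Bigr].
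\end{equation}

We eliminate $A$ from the integrand. Observe that $4\beta\le2(1-r)\le8/9$ and that $4\beta=2\eta/(r+2)\le4\eta/5$. With $m=\min(2A,1)$ and $z=\rho/A$ we have $3\rho\ge\frac32mz$, so
$$
4\beta(m-3\rho)\le\tfrac89\bigl(1-\tfrac32z\bigr)_+\le(z-1)^2 .
$$
The last step uses $(z-1)^2-\frac89+\frac43z=(z-\frac13)^2$. As also $m\le1$, it follows that
\begin{equation}\label{eq:noA}
(z-1)^2-4\beta m\ge-\tfrac45\eta\min(3\rho,1).
\end{equation}

To estimate $\mathcal C$, combine \eqref{eq:C}, \eqref{eq:binom} and the inequality $x-a\le x^2/(4a)$:
$$
\omega(1)-g_j\le\frac1{2(1+r)}\Bigl(\frac{2-r}{2+r}-\E T_j^r\Bigr)
\le\frac{2-r}{4(1+r)}\Bigl(\E R_j^2-\frac r{2+r}\Bigr)\le\frac{D(\eta)}{16}\,(\E R_j^2)^2,
$$
where
$$
D(\eta)=\frac{4-r^2}{r(1+r)}=\frac{(4+3\eta)(12+\eta)}{8(4-\eta)} .
$$
By Cauchy--Schwarz, $(\E R_j^2)^2\le\E[R_j/T_j]\,\E[T_jR_j^3]$. Hence \eqref{eq:C} gives $\mathcal C\le\frac A8D(\eta)\E[TR^3]$. Together with \eqref{eq:S3} and \eqref{eq:noA}, this yields
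$$
\mathcal S-\mathcal C\ge\frac A8\,\E[T\,\Theta_\eta(R)],\qquad
\Theta_\eta(\rho)=2\rho+\eta\log\frac1{1-\rho}-\frac45\eta\min(3\rho,1)-D(\eta)\rho^3 .
$$
Since $\Theta_\eta(0)=0$ and $\PP(0<R<1)>0$, it suffices to show that $\Theta_\eta>0$ on $(0,1)$.

The function $D$ is convex on $[0,8/7]$, being a product of positive increasing convex functions. So $\Theta_\eta(\rho)$ is concave in $\eta$, and only $\eta=0$ and $\eta=8/7$ need to be checked. We have $\Theta_0(\rho)=2\rho-\frac32\rho^3>0$. As $D(8/7)=299/70<30/7$, the other case follows from
\begin{equation}\label{eq:last}
14\rho+8\log\frac1{1-\rho}-30\rho^3>6.4\min(3\rho,1),\qquad0<\rho<1 .
\end{equation}
Keeping three terms of the logarithmic series, we bound the left side below by $\zeta(\rho)=22\rho+4\rho^2-28\rho^3$. On $(0,1/3]$ the ratio $\zeta(\rho)/\rho$ is concave and exceeds $20$ at both ends. On $[1/3,3/4]$ the function $\zeta$ is concave and exceeds $6.7$ at both ends. On $[3/4,1)$ we use the tangent line bound $\log(1/\tau)\ge1+\log7-7\tau>2.9-7\tau$ instead. It bounds the left side below by $70\rho-32.8-30\rho^3$, which is concave and exceeds $7$ at $\rho=3/4$ and at $\rho=1$. This proves \eqref{eq:last}.
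\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $h=\max H$. For $0\le s<h$ put
$$
J_s=[a_s,b_s]=\{H\ge s\},\qquad l_s=b_s-a_s,\qquad M_s=\int_{J_s}q,\qquad N_s=\int_0^1(H-s)_+ .
$$
Let $\lambda_s$ be the uniform distribution on $J_s$, and define
$$
p_s=\frac{(H-s)_+}{N_s},\qquad q_s=\frac{q\one_{J_s}}{M_s},\qquad
i(s)=[p_s,p_s],\qquad e(s)=[q_s,q_s],\qquad G=e-i .
$$
We have to prove that $G(0)>0$.

Since $H(a_s)=H(b_s)$, both $\varphi$ and $\psi$ have mass $M_s$ on $J_s$. Normalize their restrictions and map $J_s$ onto $[0,1]$ by an increasing affine map. The result is a monotone pair, bounded if $s>0$. Its densities $p,q$ are the images of $p_s,q_s$, and its parameter $A$ equals $A_s=N_s/(l_sM_s)$. Let $g_j,\varepsilon_j,\mathcal S_s,\mathcal C_s$ refer to this pair and to the function $x\mapsto f(l_sx)$. That function is either a positive multiple of a basic function or zero on $[0,1]$, and the first alternative holds for small $s$. By Proposition~\ref{prop:key},
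\begin{equation}\label{eq:SC}
\mathcal S_s\ge\mathcal C_s\quad\text{for }0<s<h,\qquad\text{with strict inequality for small }s.
\end{equation}

The functions $a_s$ and $-b_s$ are convex in $s$, and $q$ is locally bounded on $(0,1)$. Hence $e$ and $i$ are locally Lipschitz on $(0,h)$. They are also continuous at $0$. For almost every $s$ we have $N_s'=-l_s$, $a_s'=1/H'(a_s)$ and $b_s'=1/H'(b_s)$, and differentiation gives
\begin{align}
-i'&=\frac{2l_s}{N_s}\bigl([p_s,\lambda_s]-i\bigr),\label{eq:di}\\
-e'&=\frac2{M_s}\Bigl(\frac{q(a_s)}{H'(a_s)}(g_0-e)+\frac{q(b_s)}{|H'(b_s)|}(g_1-e)\Bigr)
=\frac{2l_s}{N_s}\sum_{j=0}^1\Bigl(\frac{A_s}2+\varepsilon_j\Bigr)(g_j-e).\label{eq:de}
\end{align}
The last equality uses $q/H'=\frac12+\psi/(\varphi-\psi)$ at $a_s$, and the corresponding identity at $b_s$.

By Lemma~\ref{lem:sym}, $[p_s,\lambda_s]\le\omega(l_s)$, and $\omega(l_s)$ is nonincreasing in $s$. Integrating \eqref{eq:di}, we find
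$$
N_s^2\,i(s)=\int_s^h2l_yN_y[p_y,\lambda_y]\,dy\le\omega(l_s)N_s^2 .
$$
Thus $i(s)\le\omega(l_s)$, and so $\sum_j\varepsilon_j(g_j-i)\ge-\mathcal C_s$. Put $\kappa(s)=2l_s(1+\varepsilon_0+\varepsilon_1)/N_s$. Subtracting \eqref{eq:di} from \eqref{eq:de}, we obtain
$$
-G'+\kappa G=\frac{2l_s}{N_s}\Bigl(\mathcal S_s+\sum_{j=0}^1\varepsilon_j(g_j-i)\Bigr)
\ge\frac{2l_s}{N_s}(\mathcal S_s-\mathcal C_s).
$$
The function $\kappa$ is positive. It is bounded on compact subsets of $[0,h)$, since $\psi(a_s)/H'(a_s)$ and $\varphi(b_s)/|H'(b_s)|$ are nondecreasing in $s$. By \eqref{eq:SC}, the function
$$
G(s)\exp\Bigl(-\int_0^s\kappa\Bigr)
$$
is nonincreasing on $[0,h)$ and strictly decreasing near $0$.

It remains to see that $G(s)\to0$ as $s\uparrow h$. If $\{H=h\}$ is a point, then $|G(s)|\le f(l_s)\to0$. Otherwise it is an interval on which $\varphi=\psi$ almost everywhere, so that $q$ is a positive constant in its interior. Both $p_s$ and $q_s$ then converge in $L^1$ to the uniform density on this interval, and again $G(s)\to0$. Hence $G(0)>0$.
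\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We recall the reduction from \cite{Shen,Kuk}. Assume first that $\partial K$ contains no segment orthogonal to $u$. Up to a positive factor, the class of functions in the theorem is invariant under rescaling of the argument. So after a similarity we may take $u=(1,0)$ and
$$
K=\{(x,y):0\le x\le1,\ y_-(x)\le y\le y_+(x)\}.
$$
Here $y_+$ is concave, $y_-$ is convex, and $W=y_+-y_-$ vanishes at $0$ and $1$. Put
$$
S=\sqrt{1+(y_+')^2}+\sqrt{1+(y_-')^2},\qquad
\varphi=\frac{S+W'}{\per K},\qquad\psi=\frac{S-W'}{\per K}.
$$
The function $z\mapsto\sqrt{1+z^2}+z$ is positive and increasing, while $y_+'$ and $-y_-'$ are nonincreasing. Moreover, $\int_0^1S=\per K$ and $\int_0^1W'=0$. Thus $(\varphi,\psi)$ is a monotone pair, with $H=2W/\per K$ and $q=S/\per K$. In other words, $p$ and $q$ are the densities of $\langle X_1,u\rangle$ and $\langle B_1,u\rangle$, and \eqref{eq:main} reads $[p,p]\le[q,q]$.

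For $f(x)=x^r$ with $r_0\le r<1$, Theorem~\ref{thm:pair} gives the strict inequality. Powers with $r\ge1$ are star-shaped. If $f$ is star-shaped, let $\mu$ be the measure on $[0,1)$ with $\mu([0,x))=f(x)/x$ for $0<x\le1$. Its total mass is $f(1)$, and
$$
f(x)=\int_{[0,1)}f_t(x)\,\mu(dt),\qquad0\le x\le1.
$$
Integrating Theorem~\ref{thm:pair} over $t$ gives $[p,p]\le[q,q]$, with strict inequality if $f(1)>0$.

We have excluded at most countably many directions. Both sides of \eqref{eq:main} are continuous in $u$, so the nonstrict inequality holds for these as well. \qed

\medskip
Let $\bar\sigma$ be the uniform probability measure on the unit circle.

\begin{cor}\label{cor:moments}
If $K$ is a planar convex body and $r\ge r_0$, then
$$
\E|X_1-X_2|^r<\E|B_1-B_2|^r .
$$
\end{cor}

\begin{proof}
The integral $\int|\langle z,u\rangle|^r\,d\bar\sigma(u)$ is a fixed positive multiple of $|z|^r$. Integrate \eqref{eq:main}, which is strict for almost every $u$.
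\end{proof}

\begin{cor}\label{cor:convex}
If $K$ is a planar convex body and $\chi\colon[0,\infty)\to\R$ is nondecreasing and convex, then
$$
\E\chi(|X_1-X_2|)\le\E\chi(|B_1-B_2|),
$$
with equality only if $\chi$ is constant on $[0,\operatorname{diam}K]$.
\end{cor}

\begin{proof}
Let $\chi'$ be the right derivative, and put
$$
f(x)=x\int_0^{\pi/2}\chi'(x\sin b)\,db .
$$
Since $\chi'$ is nonnegative and nondecreasing, $f$ is continuous and star-shaped. For $z\in\R^2$,
$$
\int f(|\langle z,u\rangle|)\,d\bar\sigma(u)
=\frac{2|z|}\pi\int_0^{\pi/2}\!\!\int_0^{\pi/2}\chi'(|z|\cos a\sin b)\cos a\,db\,da .
$$
The measure $\frac2\pi\cos a\,db\,da$ is the normalized area on an octant of the unit sphere in $\R^3$. By Archimedes' theorem, the coordinate $\cos a\sin b$ is uniform on $[0,1]$ under this measure. So the right side equals $|z|\int_0^1\chi'(|z|y)\,dy=\chi(|z|)-\chi(0)$, and the inequality follows by integrating \eqref{eq:main}.

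If $\chi$ is not constant on $[0,\operatorname{diam}K]$, then $f(\operatorname{diam}K)>0$. Hence $f(w(u))>0$ on a nonempty open set of directions, and \eqref{eq:main} is strict for almost all of them.
\end{proof}

\section{A long-rectangle observation}

The exponent $r_0$ entered the proof only through the condition $\omega(1)\le1/2$. Long rectangles, projected onto their short side, show that this condition is necessary.

\begin{prop}\label{prop:sharp}
Let $r>0$. The inequality
$$
\E|\langle X_1-X_2,u\rangle|^r\le\E|\langle B_1-B_2,u\rangle|^r
$$
holds for all planar convex bodies and all directions if and only if $r\ge r_0$.
\end{prop}

\begin{proof}
Sufficiency is contained in Theorem~\ref{thm:main}. For necessity take $K=[0,1]\times[0,L]$ and $u=(1,0)$. The left side equals $2/((r+1)(r+2))$ for every $L$. As $L\to\infty$, the law of $\langle B_1,u\rangle$ tends to $(\delta_0+\delta_1)/2$, so the right side tends to $1/2$. Hence $(r+1)(r+2)\ge4$, that is, $r\ge r_0$.
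\end{proof}

\begin{rem}
Convexity cannot be omitted from Corollary~\ref{cor:convex} for any $K$. Indeed, for small $t$ we have $\PP(|B_1-B_2|\le t)\ge2t/\per K$, whereas $\PP(|X_1-X_2|\le t)=O(t^2)$. So the inequality fails for $\chi=\one_{(t,\infty)}$.

Proposition~\ref{prop:sharp} concerns a single direction and gives no counterexample to \eqref{eq:ZT}. We do not know whether \eqref{eq:ZT} holds for all planar bodies when $0<r<r_0$.
\end{rem}

\end{document}
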